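\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\cO{{\mathcal O}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Few sums, many products at the Burgess exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $A\subseteq\F_p^*$ has bounded additive doubling, then a product of boundedly many copies of $A$ has $\gg\min\{|A|^4,p\}^{1-\eps}$ elements, and we prove the matching bound for the higher multiplicative energies of $A$. The same growth holds for products of sums of an arbitrary set. The exponent $4$ is the one in the Burgess bound, but the results apply to sets of every size. The main ingredient is an extension of the Shkredov--Vyugin theorem on additive shifts from multiplicative subgroups to arbitrary sets.
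\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be a finite field of characteristic $p$. For $A,B\subseteq\F$ let $E(A,B)$ be the number of solutions of
$$a_1b_1=a_2b_2,\qquad a_i\in A,\ b_i\in B,$$
put $E(A)=E(A,A)$, and let $T_k(A)$ be the number of solutions of
$$a_1\cdots a_k=a_{k+1}\cdots a_{2k},\qquad a_i\in A.$$
We write $kA$ and $A^{(k)}$ for the $k$-fold sumset and product set. The sum-product principle suggests that a set with
\begin{equation}\label{eq:doubling}
|A+A|\le K|A|,
\end{equation}
where $K$ is fixed, grows under multiplication as fast as the field allows:
\begin{equation}\label{eq:conj}
|A^{(k)}|\gg\min\{|A|^k,p\}^{1-\eps}.
\end{equation}

For $k=2$ the real analogue of \eqref{eq:conj} is a theorem of Elekes and Ruzsa~\cite{ER}. In finite fields, essentially sharp bounds for $E(A)$ were obtained by Konyagin~\cite{Kon} for cubes and by Kerr~\cite{Kerr} for certain boxes and generalized arithmetic progressions. Alsetri and Shao~\cite{AS} treated progressions of rank two, and Kerr, Mello and Shparlinski~\cite{KMS} treated sets satisfying \eqref{eq:doubling} with $|A|\le p^{c(K)}$. Lewko~\cite{Lew}, and independently Miao and Xie~\cite{MX}, have recently proved the Szemer\'edi--Trotter theorem in positive characteristic. With it the argument of Elekes and Ruzsa settles the case $k=2$ of \eqref{eq:conj}; see Lemma~\ref{lem:energy}.

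Much less is known about longer products, and the strong results lie at the two ends of the range. Very small sets can be transferred to characteristic zero. In this way Bourgain, Garaev, Konyagin and Shparlinski~\cite{BGKS} proved \eqref{eq:conj} for intervals of length below $p^{1/(k^2-1)}$. For general sets the range of such arguments shrinks as $K$ grows. Large sets can be handled by character sums. The Burgess bound~\cite{Bur} applies to intervals longer than $p^{1/4+\eps}$, and Chang's bound~\cite{Chang} applies to progressions of any fixed rank with more than $p^{2/5+\eps}$ elements. However, Burgess's method gives no bound for a character sum of length below $p^{1/4}$, even when it is supplied with an optimal energy estimate.

Here we prove that
$$|A^{(k)}|\gg\min\{|A|^4,p\}^{1-\eps}$$
for every set satisfying \eqref{eq:doubling}, with no condition on its size and with $k$ depending only on $\eps$. We also prove the corresponding bound for $T_k(A)$. This falls short of \eqref{eq:conj}. A larger exponent than $4$, valid for all sizes, would show that no interval of length $p^{1/4-c}$ lies in a coset of a subgroup of $\F_p^*$ of index at least $p^{\eps}$. To our knowledge this is open.

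We begin, as Burgess does, by considering short progressions $a+jc$ in $A$. This produces about $|A|^2$ ratios $c/a$, each of which has several additive shifts in fixed dilates of $A/A$. In place of Weil's theorem we then need a square-root bound for the number of points having many shifts in a set with some multiplicative structure. For subgroups, Shkredov and Vyugin~\cite{SV} proved such a bound by Stepanov's method, following Heath-Brown and Konyagin~\cite{HBK}. Their argument relies on the equation $x^{|G|}=1$. We replace their auxiliary polynomial by one in many variables, and the main work is to show that it does not vanish on a large family of lines.

\section{Main results}

Throughout, $0<\eps<1$, and for a nonempty set $A\subseteq\F$ we write
$$Z=\min\{|A|^4,p\}.$$
Implied constants may depend on $K$, $\eps$ and the integer $m$ appearing below, and on nothing else.

\begin{theorem}\label{thm:product}
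There is an integer $k=k(\eps)$ such that every nonempty $A\subseteq\F^*$ with $|A+A|\le K|A|$ satisfies
$$|A^{(k)}|\gg Z^{1-\eps}.$$
\end{theorem}

The next result says that no set of fewer than $Z^{1-\eps}$ elements is even weakly invariant under multiplication by $A$.

\begin{theorem}\label{thm:energy}
There is $\delta=\delta(K,\eps)>0$ with the following property. If $A\subseteq\F^*$ is nonempty and $|A+A|\le K|A|$, then every $B\subseteq\F^*$ with $|B|\le Z^{1-\eps}$ satisfies
$$E(A,B)\ll |A|^2|B|Z^{-\delta}.$$
\end{theorem}

\begin{cor}\label{cor:moments}
There are $k=k(K,\eps)$ and $\eta=\eta(K,\eps)>0$ such that, for $A$ as in Theorem~\ref{thm:energy},
$$T_k(A)\ll |A|^{2k}Z^{-1+\eps}.$$
Moreover, for any complex numbers $w_a$ with $|w_a|\le1$, the inequality
$$\Big|\sum_{a\in A}w_a\chi(a)\Big|\le |A|Z^{-\eta}$$
holds for all but $O(|\F|Z^{-1+2\eps})$ multiplicative characters $\chi$ of $\F$.
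\end{cor}

In $\F_p$ the number of exceptional characters is therefore $O(p^{2\eps}(1+p/|A|^4))$. This applies in particular to generalized arithmetic progressions of any fixed rank and any size, proper or not. Exceptional characters cannot be excluded altogether, since we may take $w_a=\overline\chi(a)$.

If sums are taken before products, no hypothesis on $A$ is needed.

\begin{theorem}\label{thm:arbitrary}
There are integers $k,\ell$ depending only on $\eps$ such that every nonempty $A\subseteq\F$ satisfies
$$|(\ell A)^{(k)}|\gg Z^{1-\eps}.$$
\end{theorem}

All of these results rest on the following estimate.

\begin{theorem}\label{thm:shifts}
Let $m\ge2$ and let $b_1,\dots,b_m\in\F$ be distinct. Let $G,G_1,\dots,G_m\subseteq\F^*$ satisfy $|G|=N\ge1$ and $|G_i|\le MN$, where $M\ge1$, and suppose that
$$3N^{2m/(2m-1)}\le p.$$
For $0<\theta\le1$ let $X$ be the set of $x\in\F$ such that
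$$\prod_{i=1}^m|(x+b_i)G\cap G_i|\ge\theta N^m.$$
Then
$$|X|\ll\theta^{-m-1}M^mN^{m/(2m-1)}.$$
\end{theorem}

Taking $G_i=GG$ gives, for any $G\subseteq\F^*$ in this range,
$$|(G-b_1)\cap\dots\cap(G-b_m)|\ll\Big(\frac{|GG|}{|G|}\Big)^m|G|^{m/(2m-1)}.$$
For a subgroup this is the bound of~\cite{SV}, with the same exponent and, up to constants, the same range. The case $m=2$ has the Szemer\'edi--Trotter exponent $2/3$ and would lead to $|A|^3$ in place of $|A|^4$. We reach $|A|^4$ by taking $m$ large.

\section{Background from incidence geometry and additive combinatorics}

We use the incidence bound of Lewko~\cite[Theorem~1]{Lew}.

\begin{lemma}\label{lem:ST}
The number of incidences between $u$ points and $v$ lines in $\F^2$ is at most
$$3(uv)^{2/3}+u+v+2uv/p.$$
\end{lemma}

The next lemma follows from it by the argument of~\cite{ER}.

\begin{lemma}\label{lem:energy}
If $S\subseteq\F$ is nonempty and $|S+S|\le\sigma|S|$, then
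$$E(S)\ll\sigma^4|S|^2\log(2|S|)+\sigma^6|S|^4/p,$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $V=S\cup(S+S)$ and $n=|V|$, so that $n\le2|S+S|$. Let $r_0=4+8n^2/p$. By Lemma~\ref{lem:ST}, for $r_0\le r\le n$ the number of lines containing at least $r$ points of $V\times V$ is $O(n^4/r^3+n^2/r)=O(n^4/r^3)$. No line contains more than $n$ of these points. Summing over dyadic $r$, the number of ordered triples of points of $V\times V$ lying on a common line is $O(r_0n^4+n^4\log(2n))$.

If $x,y,a,b,c,d\in S$ and $ad=bc$, then
$$(x,y),\quad(x+a,y+b),\quad(x+c,y+d)$$
is such a triple. This gives $|S|^2E(S)$ distinct triples, and the lemma follows.
\end{proof}

We need Freiman's theorem in the form proved by Green and Ruzsa~\cite{GR}.

\begin{lemma}\label{lem:freiman}
Suppose $A\subseteq\F$ is nonempty and $|A+A|\le K|A|$. Then there are an additive subgroup $W\subseteq\F$, an integer $d\le d(K)$, elements $\beta,\alpha_1,\dots,\alpha_d\in\F$ and positive integers $H_1,\dots,H_d$ such that the sets
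$$P(s)=W+\{\alpha_1h_1+\dots+\alpha_dh_d\ :\ h_i\in\mathbb Z,\ |h_i|\le sH_i\}$$
satisfy $A\subseteq\beta+P(1)$ and $|P(1)|\ll|A|$.
\end{lemma}

Covering $[-sH_i,sH_i]$ by intervals of length $s'H_i$ shows that
\begin{equation}\label{eq:cover}
|P(s)|\le(2s/s'+1)^d|P(s')|,\qquad 0<s'\le s.
\end{equation}

\section{Polynomials vanishing on a family of lines}

We start with a multiplicity estimate in the plane. It is a variant of the multiplicity lemma of~\cite{Lew}, for concurrent lines and with separate degrees in the two variables. The idea of intersecting a curve with one of its derivatives is also familiar from Dyson's lemma.

\begin{lemma}\label{lem:plane}
Let $r,D$ be positive integers with $r+D\le p$. Let $C\in\F[w,\zeta]$ be nonzero, with $\deg_wC<r$ and $\deg_\zeta C<D$. Then $C(w,gw)$ is the zero polynomial for fewer than $r$ elements $g\in\F^*$. If $S\subseteq\F^*$ contains none of these elements, then
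$$\sum_{g\in S}\ord_{w=1}C(w,gw)\le r|S|+3rD.$$
\end{lemma}

\begin{proof}
If $C(w,gw)=0$ then $\zeta-gw$ divides $C$, which proves the first assertion.

Factor $C$ over the algebraic closure of $\F$, and let $f$ be an irreducible factor, of degree $a$ in $w$ and $e$ in $\zeta$. For $g\in S$ put $\mu_g=\ord_{w=1}f(w,gw)$, which is finite. If $f$ is homogeneous then every $\mu_g$ is zero. If $f$ is a multiple of $w-1$ then $\sum_g\mu_g=|S|$, and there are fewer than $r$ such factors.

In the remaining cases put $f^*=wf_w+\zeta f_\zeta$. If $f$ divided $f^*$, then $f^*$ would be a constant multiple of $f$. All monomials of $f$ would then have the same total degree modulo $p$, and since $\deg f<p$ the polynomial $f$ would be homogeneous. Hence $f$ and $f^*$ are coprime. We have
$$f^*(w,gw)=w\frac{d}{dw}f(w,gw).$$
So if $\mu_g\ge1$, both $f$ and $f^*$ lie in the ideal $(\zeta-gw,(w-1)^{\mu_g-1})$, and their intersection multiplicity at $(1,g)$ is at least $\mu_g-1$. By B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$, these multiplicities sum to at most $2ae$. Also $f(1,\zeta)$ is nonzero, so $\mu_g\ge1$ for at most $e$ values of $g$. Thus $\sum_g\mu_g\le2ae+e$. Summing over the factors of $C$, with multiplicity, completes the proof.
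\end{proof}

For the rest of this section fix distinct $b_1,\dots,b_m\in\F$, positive integers $L,D$ and a real number $h>0$ with
\begin{equation}\label{eq:char}
D+h\le p,
\end{equation}
and put $\Lambda=\lceil D/h\rceil$. For $0\le n\le m$ let $V_n$ be the space of $F\in\F[x,z_1,\dots,z_n]$ with $\deg_xF<L$ and $\deg_{z_i}F<D$ for each $i$. Then $\dim V_n=LD^n$. For $q=(q_1,\dots,q_n)\in(\F^*)^n$ write
$$F_q(x)=F\big(x,q_1(x+b_1),\dots,q_n(x+b_n)\big).$$

Let $Q\subseteq(\F^*)^m$ be nonempty and let $Q_n$ be its projection to the first $n$ coordinates, so that $Q_0$ consists of the empty tuple. We call $Q$ \emph{branching} if, for $1\le n\le m$, every element of $Q_{n-1}$ has at least $h$ extensions in $Q_n$.

Let $\tau$ be transcendental over $\F$. For $\xi\in\F\cup\{\tau\}$ define
$$V_n(\xi,r)=\{F\in V_n\otimes\F(\xi)\ :\ (x-\xi)^r\mid F_q(x)\ \text{for all } q\in Q_n\}$$
and
$$\kappa_n(\xi,r)=\frac{\dim_{\F(\xi)}V_n(\xi,r)}{LD^n}.$$
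We bound these densities by induction on $n$, passing alternately from the generic point $\tau$ to a special point and back. The first passage is a Wronskian argument of a standard kind.

\begin{lemma}\label{lem:special}
If $r'>r\ge L$ are integers and $\xi\in\F\setminus\{-b_1,\dots,-b_n\}$, then
$$\kappa_n(\xi,r')\le\kappa_n(\tau,r)+\frac{(n+1)r}{r'-r}.$$
\end{lemma}

\begin{proof}
To each $F\in V_n$ attach a column vector over $\F[\tau]$, indexed by pairs $(q,j)$ with $q\in Q_n$ and $0\le j<r$. Its $(q,j)$ entry is the coefficient of $t^j$ in $F_q(\tau+t)$. The columns attached to the monomials of $V_n$ form a matrix of rank
$$R=(1-\kappa_n(\tau,r))LD^n.$$
Choose a nonzero $R\times R$ minor $\Delta(\tau)$.

Every entry in the column of $x^{e_0}z_1^{e_1}\cdots z_n^{e_n}$ equals $\prod_{i=1}^n(\tau+b_i)^{e_i-r}$ times a polynomial of degree at most $e_0+nr\le(n+1)r$. The first factor has neither a zero nor a pole at $\xi$. Hence
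$$\ord_{\tau=\xi}\Delta\le(n+1)rLD^n.$$

On the other hand, the span of the $R$ monomials used in $\Delta$ meets $V_n(\xi,r')$ in a space of dimension at least $(\kappa_n(\xi,r')-\kappa_n(\tau,r))LD^n$. The column attached to an element of this space is divisible by $(\tau-\xi)^{r'-r}$. After column operations over $\F$ we obtain
$$\ord_{\tau=\xi}\Delta\ge(r'-r)\big(\kappa_n(\xi,r')-\kappa_n(\tau,r)\big)LD^n.$$
Comparing the two bounds gives the result.
\end{proof}

For the second passage we let $\tau$ tend to $-b_n$, which separates the last variable from the others.

\begin{lemma}\label{lem:generic}
Suppose $Q$ is branching, $1\le n\le m$ and $r$ is a positive integer with $r\le h/2$. Then
$$\kappa_n(\tau,8\Lambda r)\le\kappa_{n-1}(-b_n,r).$$
\end{lemma}

\begin{proof}
Put $s=\tau+b_n$, and let $\cO$ be the localization of $\F[s]$ at the ideal $(s)$. Let $U$ be the image of $V_n(\tau,8\Lambda r)$ under the substitution $z_n=s\zeta$. The elements of $U$ with coefficients in $\cO$ form a saturated submodule of a free $\cO$-module. Their reductions modulo $s$ therefore form an $\F$-space $\overline U$ of dimension $\kappa_n(\tau,8\Lambda r)LD^n$.

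Take $H\in U$ with coefficients in $\cO$, and write its reduction as
$$\overline H=\sum_{e<D}H_e\zeta^e,\qquad H_e\in V_{n-1}.$$
We claim that every $H_e$ lies in $V_{n-1}(-b_n,r)$. This gives $\dim\overline U\le D\dim V_{n-1}(-b_n,r)$, which is the assertion of the lemma.

Fix $q\in Q_{n-1}$. In $H$ substitute $z_i=q_i(x+b_i)$ for $i<n$, and then $x=y-b_n$. The result is a polynomial
$$f(y,\zeta)=\sum_jf_j(\zeta)y^j\in\cO[y,\zeta].$$
We must show that $s$ divides $f_j$ for every $j<r$. Suppose not, and let $s^v$ be the largest power of $s$ dividing $f(sw,\zeta)$. Then $v<r$. The reduction $C(w,\zeta)$ of $s^{-v}f(sw,\zeta)$ modulo $s$ is nonzero and has degree less than $D$ in $\zeta$. Its degree in $w$ is at most $v$, because the coefficient of $w^j$ in $f(sw,\zeta)$ is divisible by $s^j$.

Let $F\in V_n(\tau,8\Lambda r)$ be the polynomial corresponding to $H$, and suppose that $(q,g)\in Q_n$. Under the substitution $x=sw-b_n$ we have
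$$x-\tau=s(w-1),\qquad F_{(q,g)}(x)=f(sw,gw).$$
Thus $(w-1)^{8\Lambda r}$ divides $s^{-v}f(sw,gw)$. Since it is monic, it also divides $C(w,gw)$.

There are at least $h$ choices of $g$. By Lemma~\ref{lem:plane}, those with $C(w,gw)\ne0$ form a set $S$ with $|S|\ge h/2$ and
$$8\Lambda r|S|\le r|S|+3rD.$$
This implies $7\Lambda h\le6D$, contrary to the definition of $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $G\subseteq\F^*$ have $N\ge1$ elements, and let $Q\subseteq G^m$ satisfy $|Q|\ge mhN^{m-1}$. Suppose that \eqref{eq:char} holds and that
\begin{equation}\label{eq:zero}
2L(24m^2\Lambda)^{m-1}\le h.
\end{equation}
Then the space of $F\in V_m$ with $F_q=0$ for all $q\in Q$ has dimension less than $LD^m/2$.
\end{lemma}

\begin{proof}
We first pass to a branching subset of $Q$. Whenever an element of some $Q_{n-1}$ has fewer than $h$ extensions in $Q_n$, delete all elements of $Q$ which begin with it. Such a step deletes fewer than $hN^{m-n}$ elements, and for each $n$ there are at most $N^{n-1}$ steps. Fewer than $mhN^{m-1}$ elements are deleted in total, so a nonempty branching set remains. We may therefore assume that $Q$ is branching.

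Put $r_n=L(24m^2\Lambda)^n$, so that $r_n\le h/2$ for $n\le m-1$. Since the elements of $V_0$ have degree less than $L$, we have $\kappa_0(-b_1,r_0)=0$. For $1\le n\le m-1$, Lemmas~\ref{lem:special} and~\ref{lem:generic} give
\begin{align*}
\kappa_n(-b_{n+1},r_n)&\le\kappa_n(\tau,8\Lambda r_{n-1})+\frac{n+1}{3m^2-1}\\
&\le\kappa_{n-1}(-b_n,r_{n-1})+\frac1{2m}.
\end{align*}
One more application of Lemma~\ref{lem:generic} yields
$$\kappa_m(\tau,8\Lambda r_{m-1})\le\kappa_{m-1}(-b_m,r_{m-1})\le\frac{m-1}{2m}<\frac12.$$
After extension of scalars, the space in the statement is contained in $V_m(\tau,8\Lambda r_{m-1})$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:shifts}}

We may assume that $X$ is nonempty. For $q\in G^m$ let $\nu(q)$ be the number of $x\in X$ such that $q_i(x+b_i)\in G_i$ for every $i$. Then $\sum_q\nu(q)\ge\theta N^m|X|$ and $\nu(q)\le|X|$. Hence the set
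$$Q=\{q\in G^m\ :\ \nu(q)\ge\theta|X|/2\}$$
has at least $\theta N^m/2$ elements. Put
$$T=N^{1/(2m-1)},\qquad D=\lceil NT\rceil,\qquad h=\frac{\theta N}{2m},\qquad L=\Big\lfloor c\Big(\frac{\theta T}{M}\Big)^m\Big\rfloor,$$
where $c>0$ is sufficiently small in terms of $m$. We must show that
\begin{equation}\label{eq:goal}
|X|\ll\theta^{-m-1}M^mT^m.
\end{equation}

Suppose first that $L=0$, so that $T\ll M/\theta$. Since $\nu(q)\le|G_1|$, we have
$$|X|\le2\theta^{-1}MN=2\theta^{-1}MT^{m-1}T^m,$$
and \eqref{eq:goal} follows.

Now suppose that $L\ge1$. We have $D+h\le3NT\le p$, which is \eqref{eq:char}. Also $\Lambda\ll T/\theta$, so
$$h/\Lambda^{m-1}\gg\theta^mN/T^{m-1}=\theta^mT^m.$$
Thus \eqref{eq:zero} holds if $c$ is small enough.

For $F\in V_m$ and $z\in G_1\times\dots\times G_m$, expand
$$F\Big(x+t,\ z_1\Big(1+\frac t{x+b_1}\Big),\dots,z_m\Big(1+\frac t{x+b_m}\Big)\Big)=\sum_{j\ge0}R_{z,j}(x)t^j.$$
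The product $R_{z,j}(x)\prod_i(x+b_i)^j$ is a polynomial of degree less than $L+mj$, and its coefficients are linear in $F$. The conditions
\begin{equation}\label{eq:conditions}
R_{z,j}=0\qquad(z\in G_1\times\dots\times G_m,\quad 0\le j<L)
\end{equation}
therefore amount to at most $(m+1)L^2(MN)^m$ linear equations. For small $c$ this number is at most $LD^m/2$. By Lemma~\ref{lem:zero} there are $F\in V_m$ satisfying \eqref{eq:conditions} and $q\in Q$ such that $F_q\ne0$.

Let $x_0$ be counted by $\nu(q)$, and put $z_i=q_i(x_0+b_i)\in G_i$. Then $x_0+b_i\ne0$ for every $i$, and
$$F_q(x_0+t)=\sum_jR_{z,j}(x_0)t^j.$$
So $F_q$ vanishes to order at least $L$ at $x_0$. Comparing with the degree of $F_q$ gives $L\theta|X|/2\le L+mD$. Since $L\le D$, we conclude that
$$|X|\ll\frac D{\theta L}\ll\theta^{-m-1}M^m\frac{N}{T^{m-1}},$$
which is \eqref{eq:goal}. \qed

\section{Additive shifts in ratio sets}

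The first lemma of this section is a weighted form of Burgess's shifting argument.

\begin{lemma}\label{lem:burgess}
Let $m\ge2$, and let $A\subseteq\F^*$ be nonempty with $|A+A|\le K|A|$. For $a\in A$ let $v_a$ be a unit vector with nonnegative coordinates in some Euclidean space, and put $v_a=0$ for $a\notin A$. Define $\theta\in(0,1]$ by
$$\Big\|\sum_{a\in A}v_a\Big\|^2=\theta|A|^2.$$
Then either $\theta\ll p^{-1/m}$, or there are distinct $\lambda_1,\dots,\lambda_m\in\F^*$ and a set $X\subseteq\F$ with
$$|X|\gg\theta^{2m(d(K)+1)}\frac{Z^{1/2}}{\log(2Z)}$$
such that for each $t\in X$ some $a\in A$ satisfies
$$\prod_{i=1}^m\langle v_a,v_{a(1+\lambda_it)}\rangle\gg\theta^m.$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:freiman} and put
$$U=\beta+P(2),\qquad\rho=\theta\frac{|A|^2}{|U|^2},\qquad J=\lceil2m^2\rho^{-m}\rceil,\qquad C=P(1/J).$$
By \eqref{eq:cover} we have $\theta\ll\rho\le\theta$ and $|C|\gg|A|/J^d$. If $J>p$ then $\theta\ll p^{-1/m}$, so assume that $J\le p$.

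In the averages below, $x$ runs over $U$, $c$ over $C$, and $j,j_0,\dots,j_m$ over $\{1,\dots,J\}$. Let $w(x,c)=\E_jv_{x+jc}$. Since $A-jc\subseteq U$, we have
$$\E_xw(x,c)=\frac1{|U|}\sum_{a\in A}v_a.$$
By convexity,
$$\E_{x,c,j_0}\langle v_{x+j_0c},w(x,c)\rangle=\E_{x,c}\|w(x,c)\|^2\ge\rho.$$
All the inner products lie in $[0,1]$, so H\"older's inequality gives
$$\E_{x,c,j_0,\dots,j_m}\prod_{i=1}^m\langle v_{x+j_0c},v_{x+j_ic}\rangle\ge\rho^m.$$
Tuples $(j_0,\dots,j_m)$ with a repeated entry contribute at most $m^2/J\le\rho^m/2$. Hence we can fix distinct $j_0,\dots,j_m$ for which the product is at least $\rho^m/4$ for at least $\rho^m|U||C|/4$ pairs $(x,c)$.

Put $\lambda_i=j_i-j_0$. For each of these pairs $(x,c)$ the element $a=x+j_0c$ lies in $A$, and
$$x+j_ic=a(1+\lambda_ic/a).$$
Let $X$ be the set of ratios $c/a$ which arise in this way. The number of pairs $(a,c)$ is $\gg\theta^{m(d+1)}|A|^2$. By the Cauchy--Schwarz inequality, \eqref{eq:cover} and Lemma~\ref{lem:energy}, the number of solutions of $c/a=c'/a'$ with $a,a'\in A$ and $c,c'\in P(1)$ is at most
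$$|A|^2+E(A)^{1/2}E(P(1))^{1/2}\ll|A|^2\log(2|A|)+|A|^4/p.$$
A further application of the Cauchy--Schwarz inequality gives
$$|X|\gg\theta^{2m(d+1)}\min\Big\{\frac{|A|^2}{\log(2|A|)},\ p\Big\}.$$
Since $|A|\ge Z^{1/4}$ and $p\ge Z$, the lemma follows.
\end{proof}

The second lemma turns Theorem~\ref{thm:shifts} into growth of product sets.

\begin{lemma}\label{lem:growth}
Let $m\ge5$, let $b_1,\dots,b_m\in\F$ be distinct and let $\lambda_1,\dots,\lambda_m\in\F^*$. Suppose that $S\subseteq\F^*$ and $X\subseteq\F$ are nonempty and that $\lambda_i(X+b_i)\subseteq S/S$ for every $i$. Then
$$|S^{(m^3)}|\gg\min\{|X|^2,p\}^{1-4/m}.$$
\end{lemma}

\begin{proof}
Put $Y=\min\{|X|^2,p\}$, $n=m^2$ and $R_j=S^{(j)}/S^{(j)}$, where $S^{(0)}=\{1\}$. The sets $R_j$ increase with $j$. We first show that
\begin{equation}\label{eq:ratio}
|R_n|\gg Y^{1-3/m}.
\end{equation}
We may assume that $|R_n|\le Y^{1-1/m}/3$. Then $|R_{j+1}|\le Y^{1/n}|R_j|$ for some $0\le j<n$, and $R_j$ satisfies the size condition of Theorem~\ref{thm:shifts}. Apply that theorem with
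$$G=R_j,\qquad G_i=\lambda_i^{-1}R_{j+1},\qquad M=Y^{1/n},\qquad\theta=1.$$
This gives
$$Y^{1/2}\le|X|\ll Y^{1/m}|R_n|^{m/(2m-1)},$$
which implies \eqref{eq:ratio}.

If $|S^{(mn)}|\ge Y$ we are done. Otherwise $|S^{(l+n)}|\le Y^{1/m}|S^{(l)}|$ for some $l\in\{0,n,\dots,(m-1)n\}$. Ruzsa's triangle inequality (see~\cite[Chapter~2]{TV}) then gives
$$|R_n|\le\frac{|S^{(l+n)}|^2}{|S^{(l)}|}\le Y^{1/m}|S^{(mn)}|,$$
and the result follows from \eqref{eq:ratio}.
\end{proof}

\section{Proof of Theorems~\ref{thm:product} and~\ref{thm:energy}}

Here and in the remaining sections we may assume that $Z$, and hence $p$, is large in terms of $K$ and $\eps$. Otherwise the assertions are trivial.

For Theorem~\ref{thm:product}, take $m=\lceil5/\eps\rceil$ and apply Lemma~\ref{lem:burgess} with the same vector $v_a$ for all $a\in A$. Then $\theta=1$. We obtain a set $X$ with $|X|\gg Z^{1/2}/\log Z$ and
$$\lambda_i(X+\lambda_i^{-1})\subseteq A/A,\qquad1\le i\le m.$$
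By Lemma~\ref{lem:growth},
$$|A^{(m^3)}|\gg\big(Z/\log^2Z\big)^{1-4/m}\gg Z^{1-\eps}.$$

For Theorem~\ref{thm:energy}, we may assume that $B$ is nonempty. Take $m=\lceil1/\eps\rceil\ge2$, so that
\begin{equation}\label{eq:Bsize}
|B|^{2m/(2m-1)}\le Z^{1-\eps/2}\le p/3.
\end{equation}
Let $v_a$ be $|B|^{-1/2}$ times the indicator function of $aB$. The quantity $\theta$ of Lemma~\ref{lem:burgess} is then
$$\theta=\frac{E(A,B)}{|A|^2|B|}.$$
If $\theta\ll p^{-1/m}$ we are done. Otherwise every $t$ in the set $X$ given by that lemma satisfies
$$\prod_{i=1}^m\big|(t+\lambda_i^{-1})B\cap\lambda_i^{-1}B\big|\gg\theta^m|B|^m.$$
By Theorem~\ref{thm:shifts} with $M=1$, and by \eqref{eq:Bsize},
$$\theta^{2m(d(K)+1)}\frac{Z^{1/2}}{\log Z}\ll|X|\ll\theta^{-m(m+1)}Z^{1/2-\eps/4}.$$
Hence $\theta\ll Z^{-\delta}$ for some $\delta=\delta(K,\eps)>0$. \qed

\section{Proof of Corollary~\ref{cor:moments}}

Let $\mu$ be the uniform probability measure on $A$, and let $*$ denote convolution on $\F^*$. Let $f$ be any probability measure on $\F^*$. The restriction of $f$ to the set where $f\le Z^{-1+\eps}$ has $\ell^2$ norm at most $Z^{-(1-\eps)/2}$, and convolution with $\mu$ does not increase this norm.

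The rest of the support of $f$ splits into $O(\log Z)$ sets $B$, on each of which $\gamma<f\le2\gamma$ for some $\gamma\ge Z^{-1+\eps}$. Each such set has $|B|\le Z^{1-\eps}$ and $\gamma^2|B|\le\|f\|_2^2$. By Theorem~\ref{thm:energy},
$$\|(f1_B)*\mu\|_2^2\le4\gamma^2\frac{E(A,B)}{|A|^2}\ll Z^{-\delta}\|f\|_2^2.$$
Therefore
$$\|f*\mu\|_2\ll Z^{-\delta/3}\|f\|_2+Z^{-(1-\eps)/2}.$$
Start from the point mass at $1$ and apply this $k=\lceil2/\delta\rceil$ times. We obtain
$$T_k(A)=|A|^{2k}\|\mu^{*k}\|_2^2\ll|A|^{2k}Z^{-1+\eps}.$$
By orthogonality of characters,
$$\sum_\chi\Big|\sum_{a\in A}w_a\chi(a)\Big|^{2k}\le|\F|\,T_k(A),$$
and the second assertion follows with $\eta=\eps/(2k)$. \qed

\section{Proof of Theorem~\ref{thm:arbitrary}}

Take $m=\lceil18/\eps\rceil$, $k=m^3$ and $\ell=(m+1)2^m$. We may assume that $p>m+1$. Then $\ell A$ contains a nonzero dilate of $\ell'A$ for every divisor $\ell'$ of $\ell$. It is therefore enough to prove the bound with $\ell$ replaced by one of its divisors.

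If $|2^mA|\ge Z$ we are done. Otherwise there is $0\le j<m$ such that $B=2^jA$ satisfies $|B+B|\le Z^{1/m}|B|$. Put
$$\lambda_i=\frac i{m+1},\qquad b_i=\frac{m+1-i}{i},\qquad1\le i\le m.$$
The $b_i$ are distinct elements of $\F$. Let $X$ be the set of ratios of two nonzero elements of $B$, with $-b_1,\dots,-b_m$ removed. Since $|B|\ge|A|\ge Z^{1/4}$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:energy} give
$$|X|\ge\frac{(|B|-1)^4}{E(B)}-m\gg Z^{1/2-7/m}.$$

Let $S$ be the set of nonzero elements of the sumset $(m+1)B$. If $t=x/y\in X$ with $x,y\in B$, then
$$\lambda_i(t+b_i)=\frac{ix+(m+1-i)y}{(m+1)y}\in S/S.$$
By Lemma~\ref{lem:growth},
$$|S^{(k)}|\gg Z^{(1-14/m)(1-4/m)}\ge Z^{1-\eps}.$$
As $S\subseteq((m+1)2^j)A$ and $(m+1)2^j$ divides $\ell$, this completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AS} A. Alsetri and X. Shao, \emph{Burgess-type character sum estimates over generalized arithmetic progressions of rank $2$}, preprint, 2025.

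\bibitem{BGKS} J. Bourgain, M. Z. Garaev, S. V. Konyagin and I. E. Shparlinski, \emph{On congruences with products of variables from short intervals and applications}, Proc. Steklov Inst. Math. \textbf{280} (2013), 61--90.

\bibitem{Bur} D. A. Burgess, \emph{On character sums and primitive roots}, Proc. London Math. Soc. (3) \textbf{12} (1962), 179--192.

\bibitem{Chang} M.-C. Chang, \emph{On a question of Davenport and Lewis and new character sum bounds in finite fields}, Duke Math. J. \textbf{145} (2008), 409--442.

\bibitem{ER} G. Elekes and I. Z. Ruzsa, \emph{Few sums, many products}, Studia Sci. Math. Hungar. \textbf{40} (2003), 301--308.

\bibitem{GR} B. Green and I. Z. Ruzsa, \emph{Freiman's theorem in an arbitrary abelian group}, J. London Math. Soc. (2) \textbf{75} (2007), 163--175.

\bibitem{HBK} D. R. Heath-Brown and S. V. Konyagin, \emph{New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum}, Quart. J. Math. \textbf{51} (2000), 221--235.

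\bibitem{Kerr} B. Kerr, \emph{Some multiplicative equations in finite fields}, arXiv preprint, 2019.

\bibitem{KMS} B. Kerr, J. Mello and I. E. Shparlinski, \emph{An effective local-global principle for algebraic varieties and the sum product problem in finite fields}, arXiv preprint, 2020.

\bibitem{Kon} S. V. Konyagin, \emph{Estimates of character sums in finite fields}, Math. Notes \textbf{88} (2010), 503--515.

\bibitem{Lew} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023, 2026.

\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190, 2026.

\bibitem{SV} I. D. Shkredov and I. V. Vyugin, \emph{On additive shifts of multiplicative subgroups}, Sb. Math. \textbf{203} (2012), 844--863.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

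\end{thebibliography}
\end{document}
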